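# Steady self-propulsion of an impermeable solid at any Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a smooth solid in a three-dimensional Navier–Stokes fluid. The solid can act on the fluid only by sliding its surface tangentially. We prove that every steady rigid motion, however fast, can be self-propelled in this way. More generally, the force and the torque exerted by the fluid can be prescribed at will. Self-propulsion of a general solid by this mechanism was known for small velocities. We first choose a boundary control which ignores impermeability. We then make it admissible by stacking thin oscillating layers, and we conclude by a fixed point method.

## 1. Introduction

Let $\mathcal S\subset\mathbb R^3$ be a bounded domain of class $C^\infty$ such that $\mathcal F=\mathbb R^3\setminus\overline{\mathcal S}$ is connected. The solid $\mathcal S$ has a bounded density $\rho>0$, mass $M$ and inertia matrix $I$, and its center of mass is the origin. The fluid has density $1$ and viscosity $\nu>0$. We denote by $n$ the unit normal pointing into the fluid.

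We look for motions which are steady in a frame attached to the solid. The velocity of the solid is then $V(x)=\xi+\omega\wedge x$, with $\xi,\omega\in\mathbb R^3$, and the fluid obeys

$$-\nu\Delta v+((v-V)\cdot\nabla)v+\omega\wedge v+\nabla p=0,\qquad \operatorname{div}v=0\quad\text{in }\mathcal F,\tag{1.1}$$

$$v=V+v_*\quad\text{on }\partial\mathcal S,\qquad v\in L^6(\mathcal F),\quad \nabla v\in L^2(\mathcal F).\tag{1.2}$$

The control is the surface velocity $v_*$. The solid keeps its shape and is impermeable, so that

$$v_*\cdot n=0\quad\text{on }\partial\mathcal S.\tag{1.3}$$

Let $Dv$ be the symmetric gradient and $\sigma=2\nu Dv-p\,\mathrm{Id}$. The fluid exerts on the solid the force and the torque

$$F=\int_{\partial\mathcal S}\sigma n,\qquad T=\int_{\partial\mathcal S}x\wedge\sigma n .$$

The motion is *self-propelled* if Newton's laws hold without external action, that is, if

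$$F=M\,\omega\wedge\xi,\qquad T=\omega\wedge I\omega.\tag{1.4}$$

Given $V$, can one find $v_*$ such that (1.1)–(1.4) has a solution? Hishida, Silvestre and Takahashi [9] proved that one can if $V$ is small. To our knowledge the question has remained open for general $V$.

### 1.1. The main result and the methods

**Theorem 1.1.** *Let $\nu>0$ and $\xi,\omega,F_0,T_0\in\mathbb R^3$. There exist $v_*\in C^\infty(\partial\mathcal S)$ and a solution $(v,p)$ of (1.1)–(1.3), smooth in $\overline{\mathcal F}$, such that $F=F_0$ and $T=T_0$. In particular, (1.1)–(1.4) is solvable for every rigid velocity $V$.*

No smallness or symmetry is assumed. We can also prescribe the flow approximately, outside an arbitrarily thin neighborhood of the solid. Let $\mathcal F_\delta$ be the set of points of $\mathcal F$ at distance larger than $\delta$ from $\mathcal S$. We say that $v$ is *$\delta$-close* to $W$ if

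$$\|v-W\|_{L^6(\mathcal F_\delta)}+\|\nabla(v-W)\|_{L^2(\mathcal F_\delta)}\le\delta .$$

**Theorem 1.2.** *Let $\nu>0$ and $\xi,\omega\in\mathbb R^3$.*

*(a) Let $W\in C^\infty(\mathbb R^3)\cap L^3(\mathbb R^3)$ be solenoidal, with $\nabla W\in L^2(\mathbb R^3)$. Assume that $W$ solves (1.1) in $\mathcal F$, with no condition on $\partial\mathcal S$. Then for every $\delta>0$ some smooth solution of (1.1)–(1.3) is $\delta$-close to $W$.*

*(b) There is a potential flow $\nabla\Pi=O(|x|^{-3})$ such that, for every $\delta>0$, some smooth solution of (1.1)–(1.4) is $\delta$-close to $\nabla\Pi$. If $\omega=0$ or $\rho\equiv1$, one can take $\Pi=0$.*

Thus an impermeable solid of any shape can translate at any speed while the fluid stays almost at rest outside a thin layer.

Our scheme resembles the one by which Court [5] stabilized a self-propelled deformable solid near rest. He first selects a boundary control for a problem in which the constraints are relaxed. He then replaces it by an admissible deformation, in such a way that the discrepancy can be absorbed in a fixed point argument.

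Here we relax (1.3). For Theorem 1.1, the relaxed control is a second rigid velocity, in general different from $V$. The energy inequality then determines this control together with the flow, at any Reynolds number.

In [5] the passage to an admissible control is a small projection. This is impossible here, since the normal velocity to be removed is large. We use instead a correction which is large but has almost no effect on the equations. A rapidly oscillating tangential motion of the wall creates rolls and streaks. Their interaction carries a small flux of fluid along the wall, in a layer as thin as we wish. By stacking many layers of widely separated thicknesses we carry any flux. The fluid met at the front of the solid is thereby conveyed along its surface and released at the rear.

The theory of steady self-propulsion in a Navier–Stokes fluid was developed by Galdi [7]. The closest work is [9], where for small $V$ the control is six-dimensional, and is either tangential or supported in a prescribed part of $\partial\mathcal S$. Optimal controls are studied in [10], again for small data. Potential flows give classical exact solutions at every Reynolds number, but only for special motions, since they exert a torque in general; see [12] for swimmers of this type. Deformable swimmers are treated in [13] for Stokes flows, in [4] for perfect fluids, and in [5, 15] for Navier–Stokes flows near rest.

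Several ingredients of the proof are classical.

- Test functions which are rigid on the solid come from the theory of steady fall [17, 18].
- The bound (5.2) is that of Hopf's extension [11]. The new point is that our extension also solves the nonlinear equations, up to an arbitrarily small error.
- The successive addition of simple oscillations of increasing frequencies is Nash's idea [14].
- The mechanism inside one layer is a form of steady streaming [16], related to the lift-up effect [6].
- Finite-rank feedbacks based on unique continuation are standard in stabilization [2, 3].

Our controls are large and highly oscillatory. We make no claim about their efficiency, or about uniqueness or stability of the flows. The other case considered in [9], that of a control supported in a prescribed small patch, is not settled here.

### 1.2. Plan

Section 2 contains the notation and the weak formulation. In Section 3 we solve the periodic problem which describes one layer. Section 4 treats the linearized system and is needed only for Theorem 1.2. The admissible boundary velocities are constructed in Section 5, and the fixed point argument is given in Section 6. The theorems are deduced in Section 7, where the control is also realized as a deformation of the solid. An elliptic lemma is proved in Appendix A.

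## 2. Definitions and notation

Dividing $v$ and $V$ by $\nu$, and $p,F,T$ by $\nu^2$, we assume from now on that $\nu=1$. Conditions (1.4) are unchanged.

### 2.1. Functional framework

For $x\in\overline{\mathcal F}$ near $\partial\mathcal S$, let $y$ be the nearest point of $\partial\mathcal S$ and $z=|x-y|$. We fix $\delta_0>0$ such that $(y,z)$ are smooth coordinates on $\mathcal C=\{0\le z\le\delta_0\}$. Hardy's inequality gives

$$\|\varphi/z\|_{L^2(\mathcal C)}\le C\|\nabla\varphi\|_{L^2(\mathcal C)}\qquad\text{if }\varphi=0\text{ on }\partial\mathcal S.\tag{2.1}$$

For a smooth solenoidal field $B$ on $\mathbb R^3$ we set

$$\mathbf A_B(x)=\int_0^1tB(tx)\wedge x\,dt-c_B,$$

where the constant vector $c_B$ is chosen so that $\int_{\mathcal S}\mathbf A_B=0$. The map $B\mapsto\mathbf A_B$ is linear, and $\operatorname{curl}\mathbf A_B=B$.

Let $\mathcal R$ be the space of rigid fields $\Phi=a+b\wedge x$, with a fixed norm $|\Phi|$. We set $E\Phi=\operatorname{curl}(\chi_0\mathbf A_\Phi)$, where $\chi_0\in C_c^\infty(\mathbb R^3)$ equals $1$ near $\overline{\mathcal S}\cup\mathcal C$. Let $\mathcal T_0$ be the space of smooth solenoidal fields with compact support in $\mathcal F$. The space of test functions and its norm are

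$$\mathcal T=E\mathcal R\oplus\mathcal T_0,\qquad \|\varphi\|=\|\nabla\varphi\|_{L^2(\mathbb R^3)} .$$

Its completion is a Hilbert space $\mathcal D\subset L^6(\mathbb R^3)$. Every $\varphi\in\mathcal D$ is rigid on $\mathcal S$, and we always write

$$\varphi=E\Phi+\varphi_0,\qquad \Phi=\varphi|_{\mathcal S},\qquad |\Phi|+\|\varphi_0\|\le C\|\varphi\|.$$

We also set

$$\|f\|_{-1}=\sup\Big\{\Big|\int_{\mathcal F}f\cdot\varphi_0\Big|:\ \varphi_0\in\mathcal T_0,\ \|\varphi_0\|\le1\Big\}.$$

This seminorm vanishes on gradients.

### 2.2. Admissible flows and weak formulation

Let

$$L\varphi=(V\cdot\nabla)\varphi-\omega\wedge\varphi,\qquad \mathcal N(u)=-\Delta u+(u\cdot\nabla)u-Lu,$$

so that (1.1) reads $\mathcal N(v)+\nabla p=0$. The operator $L$ is formally skew-symmetric and preserves solenoidal fields. It also preserves $\mathcal R$, since

$$L(a+b\wedge x)=b\wedge\xi-\omega\wedge a+(b\wedge\omega)\wedge x.\tag{2.2}$$

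For $\Omega=\mathcal F$ or $\mathbb R^3$ and $\varphi\in\mathcal T$ we set

$$\mathfrak a_\Omega(u;\varphi)=\int_\Omega(2Du-u\otimes u):D\varphi+u\cdot L\varphi .$$

Integration by parts gives, for smooth solenoidal $u$, for $\varphi_0\in\mathcal T_0$ and for $\varphi\in\mathcal T$,

$$\mathfrak a_{\mathcal F}(u;\varphi_0)=\int_{\mathcal F}\mathcal N(u)\cdot\varphi_0,\qquad \mathfrak a_{\mathbb R^3}(\varphi;\varphi)=\|\varphi\|^2.\tag{2.3}$$

**Definition 2.1.** An *admissible flow* is a solution $(v,p)$ of (1.1)–(1.3), for some $v_*$, which is smooth in $\overline{\mathcal F}$. We associate with it the linear form

$$\ell_v(a+b\wedge x)=F\cdot a+T\cdot b\qquad\text{on }\mathcal R.$$

By (2.2), the self-propulsion conditions (1.4) are equivalent to

$$\ell_v(\Phi)=\int_{\mathcal S}\rho\,V\cdot L\Phi\qquad\text{for all }\Phi\in\mathcal R.\tag{2.4}$$

**Lemma 2.2.** *Let $v\in L^6(\mathcal F)$ be solenoidal, with $\nabla v\in L^2(\mathcal F)$. Assume that its trace is smooth and satisfies $(v-V)\cdot n=0$. Let $\ell$ be a linear form on $\mathcal R$ such that*

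$$\mathfrak a_{\mathcal F}(v;\varphi)+\ell(\Phi)=0\qquad\text{for all }\varphi\in\mathcal T.$$

*Then $v$ is an admissible flow, and $\ell_v=\ell$.*

*Proof.* Taking $\varphi\in\mathcal T_0$, we see that $v$ is a weak solution of (1.1). When the boundary and the Dirichlet datum are smooth, such a solution and its pressure belong to $C^\infty(\overline{\mathcal F})$; see [8, Chapters X and XI]. We multiply (1.1) by $\varphi\in\mathcal T$ and integrate by parts. The convective boundary term vanishes because $(v-V)\cdot n=0$. We obtain $\mathfrak a_{\mathcal F}(v;\varphi)+\ell_v(\Phi)=0$. ∎

## 3. The cell problem

In this section the variables are $(X,Z)\in\mathbb T\times[0,\infty)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\Delta=\partial_X^2+\partial_Z^2$. A bar denotes the mean in $X$. We set

$$\mathcal H^k_d=\{f:\ e^{dZ}f\in H^k\},\qquad \mathcal H=\bigcap_{k\ge0,\ 0<d<1}\mathcal H^k_d .$$

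The Fréchet space $\mathcal H$ is stable under products, derivatives, multiplication by $Z$, and the map $f\mapsto\int_Z^\infty f$.

By Lemma A.1, $-\Delta$ has a right inverse $\mathsf G$ which is bounded from $\mathcal H^k_d$ to $\mathcal H^{k+2}_d$ for all $k\ge0$ and $0<d<1$. The trace $(\mathsf Gf)(\cdot,0)$ is always a constant.

For $\psi,\tau\in\mathcal H$ we write

$$\mathsf u(\psi,\tau)=(-\partial_Z\psi,\ \tau,\ \partial_X\psi),\qquad \{\psi,f\}=\partial_X\psi\,\partial_Zf-\partial_Z\psi\,\partial_Xf .$$

The function $\psi$ describes the rolls, and $\tau$ is the velocity along their axis.

**Proposition 3.1.** *There exist $\alpha_1>0$ and smooth maps $\alpha\mapsto\psi_\alpha,\tau_\alpha,\mathsf p_\alpha\in\mathcal H$, defined for $|\alpha|\le\alpha_1$, with $\psi_0=\mathsf p_0=0$ and $\psi_\alpha(\cdot,0)=0$, which have the following properties.*

*(i) For every $\beta\in\mathbb R$, the field $\mathsf u^0=\mathsf u(\psi_\alpha,\beta\tau_\alpha)$ satisfies*

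$$-\Delta\mathsf u^0+\{\psi_\alpha,\mathsf u^0\}+(\partial_X\mathsf p_\alpha,0,\partial_Z\mathsf p_\alpha)=0.\tag{3.1}$$

*(ii) The flux $\mu(\alpha)=\int_0^\infty\overline{\tau_\alpha}\,dZ$ satisfies $\mu(\alpha)=-\alpha/8+O(\alpha^2)$.*

*(iii) For every vector field $\mathsf F$ with components in $\mathcal H$, there exist $\psi^1,\tau^1,\mathsf p^1\in\mathcal H$ such that $\psi^1(\cdot,0)$ is constant and $\mathsf u^1=\mathsf u(\psi^1,\tau^1)$ satisfies*

$$-\Delta\mathsf u^1+\{\psi_\alpha,\mathsf u^1\}+\{\psi^1,\mathsf u^0\}+(\partial_X\mathsf p^1,0,\partial_Z\mathsf p^1)=\mathsf F.\tag{3.2}$$

*They are linear in $\mathsf F$ and depend smoothly on $(\alpha,\beta,\mathsf F)$.*

*Proof.* If $g_1,g_3\in\mathcal H$ satisfy $\partial_Xg_3=\partial_Zg_1$, then $(g_1,g_3)$ is the gradient of $-\int_Z^\infty g_3\in\mathcal H$. We can therefore eliminate the pressures. For (3.1) it suffices to solve

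$$\Delta^2\psi_\alpha=\{\psi_\alpha,\Delta\psi_\alpha\},\qquad \Delta\tau_\alpha=\{\psi_\alpha,\tau_\alpha\}.\tag{3.3}$$

*The rolls.* The function $Ze^{-Z}\sin X$ is biharmonic, so we consider

$$\psi=\alpha Ze^{-Z}\sin X+\mathsf G^2\{\psi,\Delta\psi\}.\tag{3.4}$$

For $k\ge3$ and $0<d<1$, the bilinear map $(\psi,\psi')\mapsto\mathsf G^2\{\psi,\Delta\psi'\}$ is bounded from $\mathcal H^k_{1/2}\times\mathcal H^k_{1/2}$ to $\mathcal H^{k+1}_d$. Indeed $H^{k-1}\cdot H^{k-3}\subset H^{k-3}$, and the decay rates add up. This map preserves oddness in $X$.

The implicit function theorem, in the odd subspace of $\mathcal H^3_{1/2}$, gives a smooth curve of solutions

$$\psi_\alpha=\alpha Ze^{-Z}\sin X+O(\alpha^2).$$

Iterating (3.4) shows that this curve is smooth with values in $\mathcal H$. The trace of $\psi_\alpha$ is constant and odd, hence zero.

*The linear problems.* Let

$$\mathsf T_\alpha f=\mathsf G^2\big(\{\psi_\alpha,\Delta f\}+\{f,\Delta\psi_\alpha\}\big),\qquad \mathsf T'_\alpha f=-\mathsf G\{\psi_\alpha,f\}.$$

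These operators have norm $O(\alpha)$ on $\mathcal H^3_{1/2}$. For $k\ge3$ they map $\mathcal H^k_{1/2}$ to $\mathcal H^{k+1}_d$, smoothly in $\alpha$. A Neumann series and the same iteration show that, for small $\alpha$, the operators $1-\mathsf T_\alpha$ and $1-\mathsf T'_\alpha$ are invertible on $\mathcal H$, smoothly in $\alpha$.

We set $\tau_\alpha=(1-\mathsf T'_\alpha)^{-1}(e^{-Z}\cos X)$. Since $e^{-Z}\cos X$ is harmonic, (3.3) holds. This proves (i).

For (iii) we solve successively

$$\psi^1=\mathsf T_\alpha\psi^1-\mathsf G^2(\partial_X\mathsf F_3-\partial_Z\mathsf F_1),\qquad \tau^1=\mathsf T'_\alpha\tau^1+\mathsf G\big(\mathsf F_2-\beta\{\psi^1,\tau_\alpha\}\big).$$

The first equation gives the planar curl of (3.2), and the second gives its second component. Since $\psi^1$ lies in the range of $\mathsf G$, its trace is constant.

*The flux.* We have $\{\psi,\tau\}=\partial_Z(\tau\partial_X\psi)-\partial_X(\tau\partial_Z\psi)$. We average the second equation of (3.3) in $X$ and integrate from infinity. This gives

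$$\partial_Z\overline{\tau_\alpha}=\overline{\tau_\alpha\,\partial_X\psi_\alpha}=\frac\alpha2Ze^{-2Z}+O(\alpha^2)\qquad\text{in }\mathcal H.$$

Therefore

$$\mu(\alpha)=-\int_0^\infty Z\,\partial_Z\overline{\tau_\alpha}\,dZ=-\frac\alpha8+O(\alpha^2).\qquad∎$$

## 4. A feedback for the linearized system

Let $W$ be as in Theorem 1.2(a), and let $\mathcal Z$ be the space of smooth, compactly supported solenoidal fields on $\mathbb R^3$. The elements of $\mathcal Z$ are our relaxed controls: they satisfy no condition on $\partial\mathcal S$.

**Proposition 4.1.** *There exist a bounded linear map $K$ from $\mathcal D$ to a finite-dimensional subspace of $\mathcal Z$, and $R_0>0$, such that*

$$\mathfrak a_{\mathbb R^3}(W+Kr+r;r)-\mathfrak a_{\mathbb R^3}(W;r)\ge\tfrac12\|r\|^2\qquad\text{for }r\in\mathcal T,\ \|r\|\le R_0.\tag{4.1}$$

*Proof.* For $\zeta\in\mathcal Z$ we define $\Lambda_\zeta\in\mathcal D'$ by

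$$\Lambda_\zeta(\varphi)=\int_{\mathbb R^3}2(D\zeta-W\otimes\zeta):D\varphi-L\zeta\cdot\varphi .$$

Let us show that these forms are dense in $\mathcal D'$. Assume that they all vanish at some $\varphi\in\mathcal D$. Then, for some $q$,

$$-\Delta\varphi-2(D\varphi)W+L\varphi+\nabla q=0\qquad\text{in }\mathbb R^3,\tag{4.2}$$

and $(\varphi,q)$ is smooth by interior regularity.

In $\mathcal S$ this equation reads $L\Phi=-\nabla q$. A rigid field which is a gradient is constant, so $L\Phi$ is a constant vector $c$. Hence $\tilde\varphi=\varphi-\Phi$ and $\tilde q=q+c\cdot x$ solve (4.2) in $\mathbb R^3$. They vanish in $\mathcal S$, after adding a constant to $q$.

Taking the divergence gives

$$\Delta\tilde q=W\cdot\Delta\tilde\varphi+2D\tilde\varphi:\nabla W .$$

Together with (4.2), this shows that $\Xi=(\tilde\varphi,\tilde q)$ satisfies $|\Delta\Xi|\le C(|\Xi|+|\nabla\Xi|)$ on every ball. By Aronszajn's theorem [1], a smooth solution of such an inequality which vanishes on an open set vanishes everywhere. Thus $\varphi$ is rigid on $\mathbb R^3$. Since $\varphi\in L^6$, it is zero, and the density is proved.

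The map $r\mapsto W\otimes r$ is compact from $\mathcal D$ to $L^2$. This follows from Rellich's theorem on balls, and from $W\in L^3$ and $\mathcal D\subset L^6$ outside them. By the spectral theorem there exist $f_1,\dots,f_N\in\mathcal D'$ such that

$$2\Big|\int W\otimes r:Dr\Big|\le\tfrac18\|r\|^2+8\|W\otimes r\|_{L^2}^2\le\tfrac14\|r\|^2+\sum_if_i(r)^2 .$$

We choose $\zeta_i\in\mathcal Z$ such that $\sum_i\|f_i\|_{\mathcal D'}\|\Lambda_{\zeta_i}-f_i\|_{\mathcal D'}\le\frac18$, and we set $Kr=\sum_if_i(r)\zeta_i$. Then

$$\Lambda_{Kr}(r)\ge\sum_if_i(r)^2-\tfrac18\|r\|^2 .$$

By (2.3), the left side of (4.1) equals

$$\|r\|^2-2\int W\otimes r:Dr+\Lambda_{Kr}(r)-\int(Kr\otimes Kr+2Kr\otimes r):Dr .$$

This is at least $\frac58\|r\|^2-C\|r\|^3$, which proves (4.1). ∎

## 5. Construction of an admissible boundary velocity

### 5.1. Statement

**Theorem 5.1.** *Let $\mathcal B$ be a compact subset of a finite-dimensional space of smooth solenoidal fields on $\mathbb R^3$. Let $\kappa,\eta>0$ and $0<\delta<\delta_0$. There is a continuous map $B\mapsto w_B$ from $\mathcal B$ to $C^\infty(\overline{\mathcal F})$ such that $w_B$ is solenoidal, is supported in $\{z\le\delta\}$, and satisfies*

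$$(B+w_B-V)\cdot n=0\quad\text{on }\partial\mathcal S,\tag{5.1}$$

$$z\,|w_B|\le\kappa,\tag{5.2}$$

$$\|\mathcal N(B+w_B)-\mathcal N(B)\|_{-1}\le\eta,\tag{5.3}$$

$$\Big|\int_{\mathcal F}w_B\cdot\Phi-\int_{\mathcal S}(B-V)\cdot\Phi\Big|\le\eta|\Phi|\qquad\text{for all }\Phi\in\mathcal R.\tag{5.4}$$

The last estimate says that the layer carries the momentum of the relative flow $B-V$ which would have crossed the solid.

In the proof, a *family* is a continuous map from $\mathcal B$ to a space of smooth functions. By compactness, all bounds and limits will be uniform on $\mathcal B$.

### 5.2. First step of the proof: one layer

Let $\Gamma\subset\partial\mathcal S$ be relatively open, and let $\Gamma'\subset\Gamma$ be compact. Let $\theta$ be a smooth function on $\Gamma$ whose surface gradient does not vanish. We set

$$m=|\nabla_\Gamma\theta|,\qquad e_1=\nabla_\Gamma\theta/m,\qquad e_3=n,\qquad e_2=e_3\wedge e_1,$$

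and we extend $\theta$, $m$ and the $e_i$ as constants along the normals.

**Lemma 5.2.** *For each $\kappa>0$ there is $s>0$, depending only on $\kappa$, with the following property. Let $U\in C^\infty(\overline{\mathcal F})$ be a family of solenoidal fields. Let $\gamma\in C^\infty(\partial\mathcal S)$ be a family of functions supported in $\Gamma'$, with $|\gamma|\le s$. Then for $0<\varepsilon<1$ there is a family $\mathbf A_\varepsilon\in C^\infty(\overline{\mathcal F})$, supported in $\{z\le\delta\}$, whose tangential trace on $\partial\mathcal S$ is $\gamma e_1$. Moreover $w_\varepsilon=\operatorname{curl}\mathbf A_\varepsilon$ satisfies, as $\varepsilon\to0$,*

$$\|\mathbf A_\varepsilon\|_{L^1}\to0,\qquad \sup z|w_\varepsilon|\le\kappa+o(1),\qquad \sup_{z\ge\sqrt\varepsilon}|w_\varepsilon|\to0,\tag{5.5}$$

$$\|\mathcal N(U+w_\varepsilon)-\mathcal N(U)\|_{-1}\to0.\tag{5.6}$$

*Proof.* By Proposition 3.1 we can choose $\alpha_0\in(0,\alpha_1]$ and $\beta_0>0$ such that $\mu(\alpha_0)\ne0$ and

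$$Z\,|\mathsf u(\psi_\alpha,\beta\tau_\alpha)|\le\kappa\qquad\text{for }0\le\alpha\le\alpha_0,\ |\beta|\le\beta_0.\tag{5.7}$$

We set $s=\beta_0|\mu(\alpha_0)|$. Let $\chi$ be smooth and compactly supported in $\{y\in\Gamma,\ 0\le z<\delta\}$, with $0\le\chi\le1$ and $\chi=1$ on $\Gamma'$. We set

$$\alpha(x)=\alpha_0\chi(x),\qquad \beta(x)=-\chi(x)\gamma(y)/\mu(\alpha_0).$$

*Profiles.* A *profile* is a smooth map $x\mapsto f(x,\cdot,\cdot)\in\mathcal H$ which vanishes outside $\operatorname{supp}\chi$. Vector profiles are defined componentwise. We write

$$[f](x)=f\big(x,\ \theta/\varepsilon,\ mz/\varepsilon\big).$$

Then $|[f]|\le Ce^{-cz/\varepsilon}$, with $c>0$ and $C$ independent of $\varepsilon$.

We have $\nabla\theta=me_1+zb_1$ for some smooth field $b_1$, and $\nabla(mz)=me_3+z\nabla m$. The chain rule gives the exact identity

$$\nabla[f]=\varepsilon^{-1}[\mathsf Df]+[\mathsf D'f],\tag{5.8}$$

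where

$$\mathsf D=m(e_1\partial_X+e_3\partial_Z),\qquad \mathsf D'=\nabla_x+\frac Zm\big(b_1\partial_X+(\nabla m)\,\partial_Z\big).$$

Both operators preserve profiles and are independent of $\varepsilon$. They act on vector profiles through their Cartesian components.

For scalar profiles $\psi,\tau$ we define

$$A(\psi,\tau)=-\Big(\int_Z^\infty\bar\tau\Big)e_1+\psi\,e_2-\partial_X^{-1}(\tau-\bar\tau)\,e_3,$$

where $\partial_X^{-1}$ denotes the primitive with zero mean. In the frame $(e_1,e_2,e_3)$,

$$\mathsf D\wedge A(\psi,\tau)=m\,\mathsf u(\psi,\tau).$$

*The expansion.* Let

$$A^0=A(\psi_{\alpha(x)},\beta(x)\tau_{\alpha(x)}),\qquad P^0=m^2\mathsf p_{\alpha(x)} .$$

These are profiles, because $\psi_0=\mathsf p_0=0$. Let $A^1=A(\psi^1,\tau^1)$ and $P^1=m^2\mathsf p^1$ be profiles to be chosen. Put $u^j=\mathsf D\wedge A^j$ and

$$w'=\operatorname{curl}\big([A^0]+\varepsilon[A^1]\big)=\varepsilon^{-1}[u^0]+[u^1+\mathsf D'\wedge A^0]+\varepsilon[\mathsf D'\wedge A^1].\tag{5.9}$$

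We insert this in

$$\mathcal N(U+w')-\mathcal N(U)=-\Delta w'+(w'\cdot\nabla)w'+((U-V)\cdot\nabla)w'+(w'\cdot\nabla)U+\omega\wedge w'.$$

By (5.8) we obtain a finite expansion

$$\mathcal N(U+w')-\mathcal N(U)+\nabla\big(\varepsilon^{-2}[P^0]+\varepsilon^{-1}[P^1]\big)=\sum_{j\ge-3}\varepsilon^j[Q_j],\tag{5.10}$$

where the $Q_j$ are profiles independent of $\varepsilon$. The first two are

$$Q_{-3}=-(\mathsf D\cdot\mathsf D)u^0+(u^0\cdot\mathsf D)u^0+\mathsf DP^0,$$

$$Q_{-2}=-(\mathsf D\cdot\mathsf D)u^1+(u^0\cdot\mathsf D)u^1+(u^1\cdot\mathsf D)u^0+\mathsf DP^1-m^3\mathsf F .$$

Here $\mathsf F$ collects the remaining terms of order $\varepsilon^{-2}$. It is a profile determined by $A^0$, $P^0$ and $U-V$, and it does not involve $A^1$ or $P^1$.

In the frame $(e_1,e_2,e_3)$, the equation $Q_{-3}=0$ is (3.1) multiplied by $m^3$, so it holds. The equation $Q_{-2}=0$ is (3.2) multiplied by $m^3$. We solve it for each $x$ by Proposition 3.1(iii). This defines the profiles $A^1$ and $P^1$, and they depend continuously on $(U,\gamma)$.

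The right side of (5.10) is now bounded by $C\varepsilon^{-1}e^{-cz/\varepsilon}$. By (2.1),

$$\|\mathcal N(U+w')-\mathcal N(U)\|_{-1}\le C\big\|z\,\varepsilon^{-1}e^{-cz/\varepsilon}\big\|_{L^2(\mathcal C)}\le C\varepsilon^{1/2}.\tag{5.11}$$

*The trace.* On $\partial\mathcal S$ we have $Z=0$ and $\psi_\alpha=0$. The tangential trace of $[A^0]$ is therefore $-\beta\mu(\alpha)e_1$. This equals $\gamma e_1$, because $\chi=1$ wherever $\gamma\neq0$.

Since $\psi^1(x,\cdot,0)$ is constant, the tangential trace of $[A^1]$ is a smooth field $\mathbf b(y)$ which does not depend on $\varepsilon$. Let $\chi_1(z)$ be smooth, equal to $1$ at $z=0$ and to $0$ for $z\ge\delta$. We set

$$\mathbf A_\varepsilon=[A^0]+\varepsilon[A^1]-\varepsilon\chi_1(z)\mathbf b(y).$$

Its tangential trace is exactly $\gamma e_1$. We have $w_\varepsilon=w'+\varepsilon g$, where $g$ is smooth, solenoidal and independent of $\varepsilon$.

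*The estimates.* For $\varphi_0\in\mathcal T_0$, formula (2.3) gives

$$\int_{\mathcal F}\big(\mathcal N(U+w_\varepsilon)-\mathcal N(U+w')\big)\cdot\varphi_0=\varepsilon\int_{\mathcal F}\big(2Dg-2(U+w')\otimes g-\varepsilon\,g\otimes g\big):D\varphi_0+g\cdot L\varphi_0 .$$

Since $\|w'\|_{L^2}\le C\varepsilon^{-1/2}$, this is at most $C\varepsilon^{1/2}\|\varphi_0\|$ in absolute value. With (5.11) we obtain (5.6).

Finally, $\|\mathbf A_\varepsilon\|_{L^1}\le C\varepsilon$. By (5.9),

$$|w_\varepsilon|\le\varepsilon^{-1}m\,\big|[\mathsf u(\psi_\alpha,\beta\tau_\alpha)]\big|+Ce^{-cz/\varepsilon}+C\varepsilon .$$

Since $mz/\varepsilon=Z$, the bound (5.7) gives (5.5). ∎

### 5.3. Second step of the proof: stacking the layers

Let $s$ be given by Lemma 5.2 for the value $\kappa/2$. Let $\mathbf a_B$ be the tangential trace of $\mathbf A_{V-B}$ on $\partial\mathcal S$.

We cover $\partial\mathcal S$ by finitely many coordinate patches and take a subordinate partition of unity. In each patch the gradients of the two coordinates form a basis of the tangent plane. Hence

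$$\mathbf a_B=\sum_{j=1}^J\gamma_j\,e_1^{(j)},$$

where $e_1^{(j)}$ is associated with a coordinate function $\theta_j$, and $\gamma_j$ is a family supported in a fixed compact subset of the corresponding patch. We replace each term by $N$ copies of that term divided by $N$. For $N$ large we may thus assume that $|\gamma_j|\le s$ for all $j$ and all $B\in\mathcal B$.

Starting from $w^{(0)}=0$, we construct families $w^{(j)}$ such that

$$z|w^{(j)}|\le\frac\kappa2\Big(1+\frac jJ\Big),\qquad \|\mathcal N(B+w^{(j)})-\mathcal N(B)\|_{-1}\le\frac{j\eta}J.\tag{5.12}$$

Suppose that $w^{(j-1)}$ has been constructed. We apply Lemma 5.2 to $U=B+w^{(j-1)}$ and $\gamma=\gamma_j$, and we set $w^{(j)}=w^{(j-1)}+w_\varepsilon$.

The family $w^{(j-1)}$ is bounded and independent of $\varepsilon$. In the region $z\le\sqrt\varepsilon$ we therefore have

$$z|w^{(j)}|\le C\sqrt\varepsilon+\kappa/2+o(1).$$

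In the region $z\ge\sqrt\varepsilon$ we have

$$z|w^{(j)}|\le z|w^{(j-1)}|+o(1).$$

So the first bound of (5.12) holds for small $\varepsilon$. The second follows from (5.6). We fix such an $\varepsilon$, the same for all $B$, and we require also that $\|\mathbf A_\varepsilon\|_{L^1}\le\eta'/J$, where $\eta'$ is chosen below.

Let $w_B=w^{(J)}$. Then (5.2) and (5.3) hold. Moreover $w_B=\operatorname{curl}\mathbf A$, where $\mathbf A$ has tangential trace $\mathbf a_B$ and $\|\mathbf A\|_{L^1}\le\eta'$.

The normal component of a curl depends only on the tangential trace of the potential. Hence $w_B\cdot n=(V-B)\cdot n$, which is (5.1).

The field equal to $\mathbf A_{V-B}$ in $\mathcal S$ and to $\mathbf A$ in $\mathcal F$ has no tangential jump. For $\Phi=a+b\wedge x$, integration by parts therefore gives

$$\int_{\mathcal S}(V-B)\cdot\Phi+\int_{\mathcal F}w_B\cdot\Phi=2b\cdot\Big(\int_{\mathcal S}\mathbf A_{V-B}+\int_{\mathcal F}\mathbf A\Big)=2b\cdot\int_{\mathcal F}\mathbf A .$$

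This yields (5.4) if $\eta'$ is small enough. Theorem 5.1 is proved. ∎

## 6. A fixed point method

### 6.1. Statement

**Theorem 6.1.** *Let $W\in C^\infty(\mathbb R^3)\cap L^6(\mathbb R^3)$ be solenoidal, with $\nabla W\in L^2$. Let $K$ be a bounded linear map from $\mathcal D$ to a finite-dimensional subspace of $\mathcal Z$, and let $\lambda$ be a linear form on $\mathcal R$. Assume that for some $R>0$*

$$\mathfrak a_{\mathbb R^3}(W+Kr+r;r)+\lambda(r|_{\mathcal S})\ge\tfrac12R^2\qquad\text{for all }r\in\mathcal T\text{ with }\|r\|=R.\tag{6.1}$$

*Then for every $\delta\in(0,\delta_0)$ there exist $r\in\mathcal D$ with $\|r\|\le R$ and an admissible flow $v$ such that $v=W+Kr+r$ in $\mathcal F_\delta$ and*

$$\ell_v(\Phi)=\lambda(\Phi)+\int_{\mathcal S}V\cdot L\Phi\qquad\text{for all }\Phi\in\mathcal R.\tag{6.2}$$

### 6.2. Proof of Theorem 6.1

For $r\in\mathcal D$ with $\|r\|\le R$, we set

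$$B_r=W+Kr+E(r|_{\mathcal S}),\qquad U_r=B_r+r_0=W+Kr+r .$$

The fields $B_r$ form a compact set $\mathcal B$ in a finite-dimensional space. We apply Theorem 5.1 to this set, with $\kappa$ and $\eta$ to be chosen, and we put

$$v_r=U_r+w_{B_r}\qquad\text{in }\mathcal F.$$

The trace of $v_r$ is that of $B_r+w_{B_r}$. It is smooth and satisfies $(v_r-V)\cdot n=0$.

Let $\ell(\Phi)$ denote the right side of (6.2), and let

$$G(r;\varphi)=\mathfrak a_{\mathcal F}(v_r;\varphi)+\ell(\Phi).$$

By Lemma 2.2, it suffices to find $r$ such that $G(r;\varphi)=0$ for all $\varphi\in\mathcal T$.

**The effect of the layer.** Write $B=B_r$ and $w=w_B$. On the support of $w$ we have $D\varphi=D\varphi_0$ and $L\varphi=L\Phi+L\varphi_0$. Expanding the form and using (2.3), we get

$$\begin{aligned}\mathfrak a_{\mathcal F}(v_r;\varphi)={}&\mathfrak a_{\mathcal F}(U_r;\varphi)+\int_{\mathcal F}\big(\mathcal N(B+w)-\mathcal N(B)\big)\cdot\varphi_0\\&-2\int_{\mathcal F}w\otimes r_0:D\varphi_0+\int_{\mathcal F}w\cdot L\Phi .\end{aligned}$$

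In $\mathcal S$ we have $U_r=B$ and $D\varphi=0$. Hence

$$\mathfrak a_{\mathbb R^3}(U_r;\varphi)=\mathfrak a_{\mathcal F}(U_r;\varphi)+\int_{\mathcal S}B\cdot L\Phi .$$

We estimate the three integrals of the expansion. The first is bounded by (5.3). The second is at most $C\kappa\|r_0\|\|\varphi_0\|$, by (5.2) and (2.1). To the third we apply (5.4), with the rigid field $L\Phi$. We obtain

$$\big|G(r;\varphi)-\mathfrak a_{\mathbb R^3}(U_r;\varphi)-\lambda(\Phi)\big|\le C_0(\eta+\kappa\|r\|)\,\|\varphi\|,$$

where $C_0$ does not depend on $\kappa$ or $\eta$. We choose $\kappa=1/(8C_0)$ and $\eta=R/(8C_0)$. Then (6.1) gives

$$G(r;r)\ge\tfrac14R^2\qquad\text{for }r\in\mathcal T,\ \|r\|=R.\tag{6.3}$$

**Finite-dimensional fixed points.** We choose a sequence $(\varphi_i)$ in $\mathcal T$ which contains a basis of $E\mathcal R$. We require that it also contain, for each integer $N$, an $H^1$-dense subset of the fields of $\mathcal T_0$ supported in $\{|x|\le N\}$. Let $\mathcal T^k$ be the span of its first $k$ elements.

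The map $r\mapsto G(r;\cdot)$ is continuous from the ball of radius $R$ in $\mathcal T^k$ to the dual of $\mathcal T^k$. By (6.3) and Brouwer's theorem, it vanishes at some point $r^k$ of this ball.

**Passage to the limit.** Along a subsequence, $r^k$ converges to some $r$, weakly in $\mathcal D$ and strongly in $L^4_{\rm loc}$. In particular $\|r\|\le R$.

The map $r\mapsto B_r-W$ has finite rank, so $B_{r^k}\to B_r$ in $\mathcal B$. Consequently $w_{B_{r^k}}\to w_{B_r}$ in $C^\infty$. Since each $\varphi_i$ has compact support, we obtain $G(r;\varphi_i)=0$ for all $i$.

The form $G(r;\cdot)$ is $H^1$-continuous on the fields supported in a given ball. It therefore vanishes on $\mathcal T$. The flow $v=v_r$ has the required properties. ∎

## 7. Conclusion

**Proof of Theorem 1.1.** We take $W=0$, $K=0$ and

$$\lambda(\Phi)=F_0\cdot a+T_0\cdot b-\int_{\mathcal S}V\cdot L\Phi,\qquad \Phi=a+b\wedge x .$$

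By (2.3), the left side of (6.1) is at least $R^2-CR$. So (6.1) holds for large $R$. Theorem 6.1 gives an admissible flow, and (6.2) says that $F=F_0$ and $T=T_0$. ∎

In this proof $B_r=E(r|_{\mathcal S})$. The control is therefore found in a continuous family with six parameters.

**Proof of Theorem 1.2.** We may assume that $\delta<\delta_0$.

*(a)* Sobolev's inequality gives $W\in L^6$. Let $K$ be given by Proposition 4.1, and set

$$\lambda(\Phi)=-\mathfrak a_{\mathbb R^3}(W;E\Phi).$$

Since $W$ solves (1.1) in $\mathcal F$, we have $\mathfrak a_{\mathbb R^3}(W;\varphi)=-\lambda(\Phi)$ for all $\varphi\in\mathcal T$. Hence (4.1) gives (6.1) for every $R\le R_0$. In $\mathcal F_\delta$, the flow of Theorem 6.1 satisfies $v-W=Kr+r$, with $\|r\|\le R$. It is $\delta$-close to $W$ when $R$ is small, and it also satisfies (6.2).

*(b)* We choose $g\in C_c^\infty(\mathcal S)$ such that

$$\int_{\mathcal S}g\cdot\Phi=\int_{\mathcal S}(\rho-1)V\cdot\Phi\qquad\text{for all }\Phi\in\mathcal R .$$

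A fixed nonnegative bump function multiplied by a suitable rigid field will do. Let $\Pi$ be the decaying solution of $\Delta\Pi=\operatorname{div}g$ in $\mathbb R^3$, and let $W=\nabla\Pi-g$. This field is smooth and solenoidal, and $\nabla^kW=O(|x|^{-3-k})$.

The symmetric tensor

$$\Sigma=2\nabla^2\Pi-\nabla\Pi\otimes\nabla\Pi+\tfrac12|\nabla\Pi|^2\,\mathrm{Id}$$

is divergence-free in $\mathcal F$ and is $O(|x|^{-4})$. For $\varphi\in\mathcal T$, the field $\varphi-\Phi$ vanishes on $\overline{\mathcal S}$ and grows at most linearly. Hence

$$\int_{\mathbb R^3}(2DW-W\otimes W):D\varphi=\int_{\mathcal F}\Sigma:\nabla(\varphi-\Phi)=0 .$$

The field $L\varphi$ is solenoidal, compactly supported, and equal to $L\Phi$ in $\mathcal S$. It follows that

$$\mathfrak a_{\mathbb R^3}(W;\varphi)=-\int_{\mathcal S}g\cdot L\Phi=-\int_{\mathcal S}(\rho-1)V\cdot L\Phi .$$

In particular $W$ solves (1.1) in $\mathcal F$. The proof of (a) applies, with $\lambda(\Phi)=\int_{\mathcal S}(\rho-1)V\cdot L\Phi$. For this $\lambda$, identity (6.2) is the self-propulsion condition (2.4).

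If $\rho\equiv1$, this form $\lambda$ is zero. It is also zero if $\omega=0$, because then $V\cdot L\Phi=\xi\cdot(b\wedge\xi)=0$. In both cases we can use $W=0$ instead. ∎

Let us finally return to the fixed frame and to the model of [5].

**Corollary 7.1.** *Assume that $\rho$ is constant, and let $\xi,\omega\in\mathbb R^3$. There is a smooth family $X^*(\cdot,t)$ of volume-preserving diffeomorphisms of $\overline{\mathcal S}$, with $X^*(\cdot,0)=\mathrm{Id}$ and*

$$\int_{\mathcal S}X^*=0,\qquad \int_{\mathcal S}X^*\wedge\partial_tX^*=0\qquad\text{for all }t,\tag{7.1}$$

*for which the fluid–solid system in $\mathbb R^3$, with the no-slip condition, has a global smooth solution whose rigid velocities in the frame of the solid are $\xi$ and $\omega$.*

*Proof.* Let $v$ and $v_*$ solve (1.1)–(1.4). We extend $z$ inside $\mathcal S$ as the signed distance. With a cut-off $\chi(z)$ equal to $1$ near $z=0$, we set

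$$w^*=\operatorname{curl}\big(\chi(z)\,z\,(v_*\wedge n)(y)\big)+\operatorname{curl}(\chi_2\,c),$$

where $\chi_2\in C_c^\infty(\mathcal S)$ has integral $1$ and $c\in\mathbb R^3$. This field is solenoidal and equals $v_*$ on $\partial\mathcal S$. Its second term contributes $2c$ to $\int_{\mathcal S}x\wedge w^*$, so we can choose $c$ to make this integral zero.

Let $X^*$ be the flow of $w^*$. It preserves $\overline{\mathcal S}$ and the volume. The integrals in (7.1) are therefore $\int_{\mathcal S}x$ and $\int_{\mathcal S}x\wedge w^*$, and both vanish.

Let $\mathbf R(t)$ be the rotation with constant angular velocity $\omega$, and let $h'=\mathbf R\xi$. The velocity defined by $u(h+\mathbf Rx,t)=\mathbf Rv(x)$ solves the Navier–Stokes equations. On the boundary it equals the velocity of the material points $h+\mathbf RX^*$. Newton's laws reduce to (1.4). ∎

## Appendix A. A right inverse of the Laplacian in the half-cylinder

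**Lemma A.1.** *There is a linear operator $\mathsf G$, bounded from $\mathcal H^k_d$ to $\mathcal H^{k+2}_d$ for all $k\ge0$ and $0<d<1$, such that $-\Delta\mathsf Gf=f$ and $(\mathsf Gf)(\cdot,0)$ is constant. It preserves oddness in $X$.*

*Proof.* For the mean value we set

$$\mathsf G\bar f(Z)=-\int_0^\infty t\,\bar f(Z+t)\,dt .$$

Its first derivative is $\int_0^\infty\bar f(Z+t)\,dt$, and its second derivative is $-\bar f$. The shift by $t$ has norm at most $e^{-dt}$ on $\mathcal H^k_d$, which gives the bound.

If $\bar f=0$, we let $\mathsf Gf$ be the solution in $H^1_0$, with zero mean in $X$, of the Dirichlet problem. To estimate it, we look for this solution in the form $e^{-dZ}g$. The equation becomes

$$-\Delta g+2d\,\partial_Zg-d^2g=e^{dZ}f,\qquad g(\cdot,0)=0 .$$

On functions with zero mean in $X$ we have $\|g\|_{L^2}\le\|\partial_Xg\|_{L^2}$. The associated quadratic form therefore satisfies

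$$\|\nabla g\|_{L^2}^2-d^2\|g\|_{L^2}^2\ge(1-d^2)\|\nabla g\|_{L^2}^2 .$$

The Lax–Milgram lemma gives a solution $g\in H^1_0$. Difference quotients in $X$, followed by the equation for the derivatives in $Z$, give

$$\|g\|_{H^{k+2}}\le C\|e^{dZ}f\|_{H^k}.$$

By uniqueness in $H^1_0$, we have $e^{-dZ}g=\mathsf Gf$. Uniqueness also gives the statement on oddness. ∎
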